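# Optimal harmonic inversion of noisy resonance spectra and the resolution limit for exceptional points

Claude

*Autonomous unpublished manuscript*

## Abstract

Harmonic inversion yields the higher order poles that mark an exceptional point, but its formulae presuppose exact data. We give a regularised inversion that continues a noisy spectrum to complex energies without using the number, positions or orders of the resonances. At noise level $\varepsilon$ its error is at most $\varepsilon/|B(w)|^2$, where $B$ is the Blaschke product of the true resonances. The bound holds at every noise level and for arbitrarily weak, degenerate or infinitely many resonances. No method achieves a smaller constant. Variants cover finite windows, real-valued spectra and finite time signals. From the continuation we obtain a test for an exceptional point of any order. It attains the resolution limit, whose exact leading constant we determine, and it certifies that the Hamiltonian is within $O(\varepsilon)$ of one with a Jordan block.

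## 1. Introduction

Harmonic inversion [1, 2] extracts complex frequencies and amplitudes from a spectrum or a time signal. Fuchs, Main, Cartarius and Wunner [3] extended it to exceptional points (EPs), where $r$ resonances merge into a pole of order $r$. They compute a Padé approximant, merge roots closer than a chosen threshold, and obtain the amplitudes of the multiple poles from explicit formulae.

That method comes without an error bound, and noise can place a Padé pole anywhere. Moreover, its criterion for an EP, a nonzero higher order amplitude, is also met by nearby simple poles. This leaves open how accurately a single spectrum determines the resonances and what it proves about an EP.

Several partial answers exist. Batenkov and Yomdin [4] found the accuracy for known multiplicities to first order in the noise. For clusters of undamped modes, the optimal rates are known up to constants [5] and are attained by the ESPRIT algorithm [6]. These results assume a known number of modes and noise that is small compared with the weakest one. Padé approximants stabilised by a rank decision [7] can still have spurious poles [8]. Stabilised continuation of functions with poles goes back to Miller [9], and Hankel matrices are a standard tool for it [10, 11]. For EPs, Ghosh and Bhattacharya [12] certify properties of the Jordan chain once the EP contribution has been isolated and its coefficients have error bounds. Zhang, Lan and Wang [13] derive a resolution for second order EPs in black hole ringdown.

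Here we construct from the data one function $R$ such that

$$|R(w)-G(w)|\le \frac{\varepsilon}{|B(w)|^2}\tag{1}$$

for every meromorphic $G$ within $\varepsilon$ of the data. Only the poles of $G$ enter the right-hand side, and its amplitudes play no role. The constant 1 is optimal. If the poles were known, the optimal error would be $\varepsilon/|B|$, so not knowing them exactly squares the noise amplification. To our knowledge, no earlier method attains this bound, and the sharp resolution limit (15) is new.

Section 2 introduces the method and proves its optimality. Section 3 applies it to EPs, and section 4 concludes. Two proofs are given in the appendices.

## 2. Harmonic inversion method

The Padé approximant at a given point is the value that makes a certain Hankel matrix singular. We first regularise this step and then apply it to spectra and to time signals.

### 2.1. Regularisation of the Padé step

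Let $A=A^T$ be a complex matrix, either finite or bounded on $\ell^2$, and let $e\neq0$ be a vector. Define

$$\alpha=e^TA^\dagger(1+AA^\dagger)^{-1}e,\qquad \beta=e^\dagger(1+AA^\dagger)^{-1}e,\qquad \mathcal R(A,e)=\frac{\bar\alpha}{|\alpha|^2+\beta^2}.\tag{2}$$

**Lemma 1.** *For every $v\in\mathbb C$ and every vector $p$ with $e^Tp\ne0$,*

$$|\mathcal R(A,e)-v|\le\frac{\|p\|^2+\|(A-v\,ee^T)p\|^2}{2\,|e^Tp|^2}.\tag{3}$$

The proof is in appendix A. It uses the doubling of a non-Hermitian matrix familiar from random matrix theory [14], and $\beta$ is a regularised form of Capon's function [15]. The vector $p$ in (3) may depend on the unknown resonances, although $\mathcal R$ does not.

### 2.2. Harmonic inversion of noisy spectra

The resonances $w_k$, of orders $r_k$, lie in the lower half-plane. Put

$$B(w)=\prod_k\Big(\frac{w-w_k}{w-\bar w_k}\Big)^{r_k}.$$

Infinite Blaschke products, with the usual convergence phases, are allowed. For $\operatorname{Im}w<0$ let

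$$\zeta_w(x)=\frac{x-w}{x-\bar w},\qquad \langle F\rangle_w=\frac1\pi\int_{\mathbb R}\frac{|\operatorname{Im}w|}{|E-w|^2}\,F(E)\,dE .$$

The map $\zeta_w$ takes the lower half-plane to the unit disc, and its powers are orthonormal with respect to $\langle\cdot\rangle_w$. Let $H^2$ be the Hardy space of the disc, transferred by this map. It contains all bounded analytic functions, and $\langle f\rangle_w=f(w)$ for $f\in H^2$ [16].

The noise is described by an envelope $\omega(E)>0$ with $\langle|\ln\omega|\rangle_w<\infty$. Let $O$ be the zero-free (outer) analytic function with boundary modulus $\omega$, and put

$$W(w)=|O(w)|=\exp\langle\ln\omega\rangle_w .$$

For a constant envelope $\varepsilon$ we have $O=W=\varepsilon$. We call $G$ *admissible* if $f=BG/O\in H^2$, where $B$ is formed from the poles of $G$. When $\omega$ and $1/\omega$ are bounded, this includes every finite sum of poles of any orders plus a bounded analytic background.

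Let $\varphi(E)$ be the measured spectrum, with $\varphi/\omega$ bounded. With $e=(1,0,0,\dots)^T$, the method is

$$A_{ij}(w)=\big\langle \zeta_w^{\,i+j}\varphi/O\big\rangle_w\quad(i,j\ge0),\qquad R(w)=O(w)\,\mathcal R\big(A(w),e\big).\tag{4}$$

The Hankel matrix $A$ has norm at most $\sup|\varphi/\omega|$.

**Theorem 1.** *The function $R$ is continuous. For every admissible $G$ and every $w$ that is not a pole of $G$,*

$$|R(w)-G(w)|\le\frac{1+\nu^2}{2}\,\frac{W(w)}{|B(w)|^2},\qquad \nu^2=\big\langle|\varphi-G|^2/\omega^2\big\rangle_w .\tag{5}$$

*In particular, if $|\varphi-G|\le\omega$ pointwise, or only $\nu\le1$, the error is at most $W/|B|^2$.*

*Proof.* Let $p$ be the vector of Taylor coefficients of $B$ in the variable $\zeta_w$. Then $e^Tp=B(w)$, and $\|p\|=1$ because $|B|=1$ on the real axis. Put $v=G(w)/O(w)$. Since $B\varphi/O=f+B(\varphi-G)/O$,

$$(Ap)_i=\big\langle\zeta_w^iB\varphi/O\big\rangle_w=f(w)\delta_{i0}+\big\langle\zeta_w^iB(\varphi-G)/O\big\rangle_w .\tag{6}$$

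The first term equals $(v\,ee^Tp)_i$, because $f(w)=vB(w)$. Bessel's inequality for the second term gives $\|(A-v\,ee^T)p\|\le\nu$. Now (5) follows from (3).

For continuity, note that the bounded function $\varphi/O$, transferred to the circle by $\zeta_w$, depends continuously on $w$ in $L^2$. Hence every column of $A$ is continuous in $\ell^2$. As $\|A\|$ is bounded, $A$ and $A^\dagger$ are strongly continuous. Thus $\alpha$ and $\beta>0$ are continuous, and so is $R$. ∎

If the noise is random with mean square at most $\omega(E)^2$, averaging (5) bounds the mean error by $W/|B|^2$, whatever the correlations.

*Finite windows.* Suppose the spectrum is measured with error $\varepsilon$ on $[w_-,w_+]$, and $|G|\le M$ on the rest of the real axis. Outside the window set $\varphi=0$ and $\omega=M$. Then

$$|R(w)-G(w)|\le \frac{\varepsilon^{\mu}M^{1-\mu}}{|B(w)|^2},$$

where $\pi\mu$ is the angle under which the window is seen from $w$. This controls the truncation that is neglected in the windowed Fourier transform of [3].

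*Finite matrices.* If $A$ is replaced by its leading $n\times n$ block, apply (3) to the first $n$ entries of $p$. Then (5) holds with $\nu$ replaced by $\nu+\|A\|t_n$, where $t_n$ is the norm of the omitted entries. For finitely many resonances, $t_n$ decays exponentially.

### 2.3. Optimality of the error bound

Let $G$ be admissible with $m\ge1$ poles, counted with multiplicity, and let $G/\omega$ be bounded on the real axis. The function $f=BG/O$ does not vanish at the poles. Let $h$ be a polynomial in a fixed $\zeta_w$ that interpolates $-2/f$ there, with multiplicities. Put $\delta=\sup|h|$ over the half-plane. Multiplying $\omega$ by $\varepsilon$ multiplies $h$ and $\delta$ by $\varepsilon$.

**Theorem 2.** *If $\delta<1$, there are an admissible $\tilde G$ with $m$ poles, with Blaschke product $\tilde B$, and data $\varphi$ such that $|\varphi-G|=|\varphi-\tilde G|=\omega$ on the real axis. In the lower half-plane,*

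$$\tilde G-G=\frac{2O}{B\tilde B},\qquad \big||\tilde B|-|B|\big|\le2\delta .\tag{7}$$

*Proof.* Apply $m$ steps of Schur's algorithm [16] to $h$, one for each zero of $B$. The step at $a$ replaces $h$ by

$$\frac{h-h(a)}{\zeta_a\,\big(1-\overline{h(a)}\,h\big)},$$

which again has supremum less than 1. Replace the last function by the constant 1 and invert the steps. Each inverse step raises the degree by one and restores one interpolation condition. The result is a Blaschke product $\tilde B$ of degree $m$ with

$$\tilde B=h+Bk,\qquad k\ \text{analytic on the closed half-plane, including }\infty.\tag{8}$$

Thus $f\tilde B+2$ is divisible by $B$, and

$$\tilde G=\frac{O}{\tilde B}\,\frac{f\tilde B+2}{B}=G+\frac{2O}{B\tilde B}$$

is admissible. Since $h\neq0$ at the zeros of $B$, the products $B$ and $\tilde B$ have no common zero. The poles of $\tilde G$ are therefore exactly the zeros of $\tilde B$. Take $\varphi=(G+\tilde G)/2$.

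By Rouché's theorem $\tilde B-h$ has $m$ zeros, so $k$ has none. On the boundary $1-\delta\le|k|\le1+\delta$. The maximum principle for $k$ and $1/k$ extends this to the interior. Together with (8), this gives the inequality in (7). ∎

Suppose some method guaranteed the error $\kappa W/|B|^2$ at a point $w$. Applied to the data of Theorem 2, it would have to serve both $G$ and $\tilde G$. The triangle inequality then forces

$$\kappa\ge\frac{2|B\tilde B|}{|B|^2+|\tilde B|^2},$$

which tends to 1 as $\delta\to0$. Hence the constant in Theorem 1 cannot be reduced near any finite configuration of resonances, even if their number is known.

If $B$ is known, the estimate $O(w)\langle B\varphi/O\rangle_w/B(w)$ has error at most $W/|B|$. The pair $G\pm O/B$ shows that this is optimal in that case.

*Real-valued spectra.* Suppose that $G$ is bounded and analytic in the upper half-plane and that only $\operatorname{Im}G$ is measured. Theorem 1 then applies to

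$$S(w)=G(w)-\overline{G(\bar w)}.$$

This function equals $2i\operatorname{Im}G$ on the real axis and has the same poles and amplitudes as $G$ below it.

Let the real noise $\eta$ satisfy $\langle\eta^2\rangle_w\le\varepsilon^2$. The last term of (6) involves only the projection of $\eta$ onto $\overline{BH^2}$. As $\eta$ is real, this has the same norm as its projection onto $BH^2$. The cosine of the angle between these two spaces is $|B(w)|^2$, because $\langle B^2f_1f_2\rangle_w=B(w)^2f_1(w)f_2(w)$. The sum of the two projectors thus has norm at most $1+|B(w)|^2$, and $\nu^2$ in (5) may be multiplied by $(1+|B(w)|^2)/2$. With $\omega=\sqrt2\,\varepsilon$ we obtain

$$|R-S|\le\frac{\sqrt2\,\varepsilon}{|B|^2}\Big(1+\frac{|B|^2}{2}\Big).$$

For the converse take the pair (7) with the same envelope. The midpoint of the two real spectra has mean square noise at most $\varepsilon^2(1+|B\tilde B|^2)$, while

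$$\tfrac12|\tilde S-S|\ge\sqrt2\,\varepsilon\big(|B\tilde B|^{-1}-|B\tilde B|\big).$$

So the constant $\sqrt2$ is optimal to leading order where $|B|$ is small, that is, near the resonances.

### 2.4. Harmonic inversion of finite time signals

Consider a signal of the form treated in [3],

$$c_n=\sum_k\sum_{j=1}^{r_k}\hat d_{k,j}\,n^{j-1}z_k^n,\qquad m=\sum_kr_k\le K .$$

Its generating function $G(z)=\sum_n c_nz^{-n-1}$ is rational with denominator $Q(z)=\prod_k(z-z_k)^{r_k}$. The data are $y_n=c_n+\eta_n$ for $n=0,\dots,2K-1$.

For a trial point $z$ put $s_0=0$ and $s_{n+1}=zs_n+y_n$. Let $A=(s_{i+j})_{i,j=0}^K$ and $e=(1,z,\dots,z^K)^T$. Let $A_\eta$ be the same matrix formed from the noise alone. For a positive diagonal matrix $D$ define

$$R(z)=\mathcal R\big(D^{-1/2}AD^{-1/2},\,D^{-1/2}e\big).$$

We identify polynomials with their coefficient vectors.

**Theorem 3.** *For every multiple $p$ of $Q$ of degree at most $K$ with $p(z)\ne0$,*

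$$|R(z)-G(z)|\le\frac{p^\dagger Dp+\|D^{-1/2}A_\eta p\|^2}{2|p(z)|^2}.\tag{9}$$

*Proof.* Without noise, $s_n-G(z)z^n$ is the coefficient of $t^{-n-1}$ in $[G(t)-G(z)]/(t-z)$. This rational function has denominator $Q(t)$, so its Hankel matrix annihilates $p$. Hence $(A-G(z)ee^T)p=A_\eta p$. Apply (3) to the vector $D^{1/2}p$. ∎

The Padé approximant of the data, when it exists, generates a signal of order at most $K$ that fits them exactly. By (9), $R$ tends to it as $D\to0$, so the Padé step of [3] is the unregularised limit. That limit has no worst-case error bound: for $K>m$, an arbitrarily small perturbation $\eta_n\propto z^n$ creates a pole at $z$.

Now let $|z|<1$ and all $|z_k|<1$, and put $B(t)=\prod_k[(t-z_k)/(1-\bar z_kt)]^{r_k}$. Choose $p$ as $Q$ times the Taylor polynomial of $B/Q$ of degree $K-m$. Then $p\to B$ exponentially fast as $K\to\infty$, on a disc of radius greater than one. The $o(1)$ terms below refer to this limit and do not depend on the amplitudes or the noise level.

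For $\|\eta\|_2\le\varepsilon$, Young's inequality and Parseval's identity give $\|A_\eta p\|\le\varepsilon\max_{|t|=1}|p(t)|/(1-|z|)$. With $D=\varepsilon/(1-|z|)$ we get

$$|R(z)-G(z)|\le\frac{(1+o(1))\,\varepsilon}{(1-|z|)\,|B(z)|^2}.$$

For uncorrelated noise of mean zero and variance $\sigma^2$, each entry of $A_\eta p$ has variance at most $\sigma^2\|p\|^2/(1-|z|)^2$. Let $m_*\ge m$ and $L=\sum_{n=0}^K1/(n+1)$, and choose

$$D_{nn}=\frac{(n+1)\,\sigma}{1-|z|}\sqrt{\frac{L}{m_*+1}} .$$

The Taylor coefficients of $B$ satisfy $\sum_n(n+1)|B_n|^2=m+1$, because $B$ covers the disc $m$ times. Averaging (9) therefore gives

$$\mathbb E|R(z)-G(z)|\le\frac{(1+o(1))\,\sigma\sqrt{(m_*+1)L}}{(1-|z|)\,|B(z)|^2}.$$

An oversized Hankel matrix thus costs only a factor of order $\sqrt{\ln K}$.

## 3. Analysis of exceptional points

We return to spectra with $|\varphi-G|\le\omega$. Let $U$ be a closed disc of radius $\rho$ about $w_0$ in the lower half-plane. Suppose it contains $r$ poles $w_1,\dots,w_r$, listed with multiplicity and none on its boundary. Write

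$$G=g/q,\qquad q(w)=\prod_{k=1}^r(w-w_k).$$

The resonances outside $U$ are arbitrary and may lie below the noise level.

### 3.1. Amplitudes and positions of nearly degenerate resonances

For $c\in U$ define

$$d_j(c)=\frac1{2\pi i}\oint_{\partial U}G(w)(w-c)^{j-1}dw .$$

At an EP located at $c$, these are the amplitudes of $(w-c)^{-j}$ computed in [3]. By Theorem 1, replacing $G$ with $R$ changes them by at most

$$\rho(2\rho)^{j-1}\max_{\partial U}W/|B|^2 .$$

This error is linear in the noise and remains bounded as the poles merge. No threshold for merging roots is needed.

For simple poles with residues $a_k$ we have $d_j(c)=\sum_ka_k(w_k-c)^{j-1}$, which is generally nonzero. Evidence for an EP must therefore come from $q$. As in contour methods for locating zeros [17], we determine a monic polynomial $\hat q$ of degree $r$ from the linear equations

$$\oint_{\partial U}R(w)\,\hat q(w)\,(w-w_0)^j\,dw=0,\qquad j=0,\dots,r-1.\tag{10}$$

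Assume $\gamma=\min_U|g|>0$, and let $\lambda$ be any number with

$$\lambda\ge\frac1\gamma\max_{\partial U}W\,|q/B|^2 .\tag{11}$$

**Theorem 4.** *There are constants $\theta_r,C_r>0$, depending only on $r$, with the following property. Suppose $\theta\le\theta_r$, all $|w_k-w_0|\le\theta\rho$, and $\lambda\le(\theta\rho)^r$. Then $R$ has winding number $-r$ on $\partial U$, and (10) has a unique solution. On $U$ it satisfies*

$$|\hat q(w)-q(w)|\le F(w):=\lambda\big[1+C_r\big(\theta+|w-w_0|/\rho\big)\big].\tag{12}$$

The proof is in appendix B. The winding number lets us read $r$ from the data. The proof uses only continuity of $R$ and the bound $|q^2(R-G)|\le\lambda\gamma$ on $\partial U$, so it also applies to the time signals of section 2.4.

### 3.2. A test for exceptional points

We *accept* an EP of order $r$ if there is a point $c$ with $|c-w_0|\le\theta\rho$ and $|\hat q(w)-(w-c)^r|\le F(w)$ throughout $U$.

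**Theorem 5.** *Under the hypotheses of Theorem 4 the following statements hold.*

*(i) An exact pole of order $r$ is always accepted.*

*(ii) If the test accepts, every pole in $U$ satisfies $|w_k-c|^r\le2\lambda(1+2C_r\theta)$.*

*(iii) Let $G(w)=\chi^\dagger(w-H)^{-1}\psi$, up to a term analytic on $U$, where the matrix $H$ has exactly $r$ eigenvalues in $U$, counted with algebraic multiplicity. If the test accepts, there is a matrix $H'$ with a Jordan block of size $r$ at $c$ and*

$$\|H'-H\|\le\frac{2\rho}{\gamma}\,\|\chi\|\,\|\psi\|\,\max_UF\;\max_{\partial U}\|(w-H)^{-1}\| .\tag{13}$$

*Proof.* Statement (i) is (12). Acceptance and (12) give $|q-(w-c)^r|\le2F$ on $U$. Evaluating this at $w_k$ proves (ii).

For (iii) we use pole placement [18]. Put

$$u(w)=\frac{q(w)-(w-c)^r}{g(w)},\qquad \xi^\dagger=\frac1{2\pi i}\oint_{\partial U}u(t)\,\chi^\dagger(t-H)^{-1}dt,\qquad H'=H+\psi\xi^\dagger .$$

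Since $|u|\le2F/\gamma$, the bound (13) holds. Let $H_1$ and $\psi_1$ be the parts of $H$ and $\psi$ in the spectral subspace of $U$. The row vector $\xi^\dagger$ vanishes on the complementary spectral subspace. So $H'$ is block triangular, and the only changed diagonal block is $H_1+\psi_1\xi^\dagger$. For $w\notin U$,

$$\xi^\dagger(w-H_1)^{-1}\psi_1=\frac1{2\pi i}\oint_{\partial U}\frac{u(t)G(t)}{w-t}\,dt=1-\frac{(w-c)^r}{q(w)} .$$

The characteristic polynomial of the changed block is therefore

$$q(w)\big[1-\xi^\dagger(w-H_1)^{-1}\psi_1\big]=(w-c)^r.$$

As $G$ has $r$ poles in $U$, the vector $\psi_1$ is cyclic for $H_1$. The two blocks generate the same Krylov space from $\psi_1$, so it is also cyclic for the changed block. That block is thus similar to a single Jordan block. ∎

The positions are confined to order $\lambda^{1/r}$, whereas the certified distance of $H$ from an EP is of order $\lambda$, and so linear in the noise.

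### 3.3. The resolution limit

Let $G$ be as in section 2.3, with a pole of order $r\ge2$ at $w_0$ and leading amplitude $d_r$. Let $B_0$ be the Blaschke product of its other poles, and put $\Gamma=2|\operatorname{Im}w_0|$. Scale the envelope by $\varepsilon\to0$ and define

$$\lambda_0=\frac{W(w_0)\,\Gamma^{2r}}{|d_r|\,|B_0(w_0)|^2}.\tag{14}$$

This is the limit of the right-hand side of (11) as $\rho\to0$. It is proportional to $\varepsilon$.

**Theorem 6.** *No test that accepts every exact EP can certify that the $r$ poles lie in a disc of radius smaller than $(1-o(1))\Delta$, where*

$$\Delta=(2\lambda_0)^{1/r}=\Gamma^2\left(\frac{2\,W(w_0)}{|d_r|\,|B_0(w_0)|^2}\right)^{1/r}.\tag{15}$$

*For every $\kappa>1$, the test of section 3.2 with $\lambda=\kappa\lambda_0$ and suitable $\rho,\theta$ certifies the radius $(\kappa^{1/r}+o(1))\Delta$.*

*Proof.* Take $\tilde G$ and $\varphi$ from Theorem 2, and write $h=\varepsilon h_1$ in (8). Near $w_0$ we have $B(w)\sim b(w-w_0)^r$ with $|b|=|B_0(w_0)|/\Gamma^r$. The functions $k$ are uniformly bounded, and $|k|\to1$. Hence, locally uniformly in $x$,

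$$\varepsilon^{-1}\tilde B(w_0+\varepsilon^{1/r}x)=h_1(w_0)+k(w_0)\,b\,x^r+o(1).$$

Also $|h(w_0)|=2/|f(w_0)|=2W(w_0)/|bd_r|$. By Rouché's theorem, $\tilde G$ has $r$ poles within $o(\Delta)$ of the vertices of a regular $r$-gon with centre $w_0$ and radius $\Delta$. Any disc containing them has radius at least $(1-o(1))\Delta$. The test must accept $\varphi$, which is compatible with the exact EP of $G$. But $\varphi$ is equally compatible with $\tilde G$, and this proves the lower bound.

For the upper bound, fix $\rho$ so small that (11) holds strictly for $G$ with $\lambda=\kappa\lambda_0$. Put $\theta\rho=2\lambda^{1/r}$. Then $\theta\to0$, and Theorem 5(ii) gives the stated radius.

Finally, on $\partial U$ we have $\tilde G\to G$, $|\tilde B|\to|B|$ and $\tilde q\to q$. By the maximum principle $\tilde q\tilde G\to g$ on $U$. So $\tilde G$ also satisfies the hypotheses of Theorem 4 for small $\varepsilon$, and the two bounds refer to the same class of spectra. ∎

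The other resonances affect (15) only through $|B_0(w_0)|$, whatever their amplitudes.

As a leading-order illustration, take the crossed-fields hydrogen resonance tabulated in [3]. It has $\Gamma\approx1.38\times10^{-4}$ and half-splitting $4.2\times10^{-6}$ in atomic units. For $r=2$, equation (15) can be written as

$$\frac{W}{4|d_2|/\Gamma^2}=\frac{|B_0|^2\Delta^2}{8\Gamma^2},$$

where $4|d_2|/\Gamma^2$ is the peak modulus of the double-pole term. Noise of about $1.2\times10^{-4}|B_0|^2$ times this peak suffices to make a splitting of that size compatible with an exact EP.

## 4. Conclusion

The regularised inversion (4) continues a noisy spectrum with the optimal error $W/|B|^2$. It needs the noise envelope, but no model order, rank decision or degeneracy threshold. It yields amplitudes that remain stable through a degeneracy, and an EP test that attains the limit (15).

The results have three limitations. First, a numerical error bar requires a prior lower bound on $|B|$, and the test requires the prior bound (11). Some such information is unavoidable, because an arbitrarily weak resonance may lie at any point. Second, the constant in (15) is sharp for complex data. For real-valued spectra with pointwise noise $\varepsilon$, the test uses $W=2\varepsilon$ and the lower bound uses $W=\varepsilon$, which leaves a factor $2^{1/r}$. Third, we do not claim that the constants for finite time signals are optimal.

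## Appendix A. Derivation of the basic inequality

Put $A_v=A-v\,ee^T$, and let $\alpha_v,\beta_v$ be the quantities (2) for $A_v$. Define

$$M_v=\begin{pmatrix}1&A_v\\-A_v^\dagger&1\end{pmatrix},\qquad V=\begin{pmatrix}e&0\\0&\bar e\end{pmatrix},\qquad J=\begin{pmatrix}0&v\\-\bar v&0\end{pmatrix}.$$

Then $M_v=M_0-VJV^\dagger$, and

$$M_v^{-1}=\begin{pmatrix}(1+A_vA_v^\dagger)^{-1}&-A_v(1+A_v^\dagger A_v)^{-1}\\A_v^\dagger(1+A_vA_v^\dagger)^{-1}&(1+A_v^\dagger A_v)^{-1}\end{pmatrix}.$$

Since $A_v^\dagger=\bar A_v$,

$$Z_v:=V^\dagger M_v^{-1}V=\begin{pmatrix}\beta_v&-\bar\alpha_v\\\alpha_v&\beta_v\end{pmatrix}.$$

This matrix is invertible because $\beta_v>0$, and the upper right entry of its inverse is $\mathcal R(A_v,e)$. The resolvent identity gives $Z_v-Z_0=Z_0JZ_v$, that is, $Z_v^{-1}=Z_0^{-1}-J$. Hence $\mathcal R(A_v,e)=\mathcal R(A,e)-v$, and

$$|\mathcal R(A,e)-v|=\frac{|\alpha_v|}{|\alpha_v|^2+\beta_v^2}\le\frac1{2\beta_v}.$$

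By the Cauchy–Schwarz inequality,

$$|e^Tp|^2=|\bar p^{\,\dagger}e|^2\le\beta_v\,\bar p^{\,\dagger}(1+A_vA_v^\dagger)\bar p=\beta_v\big(\|p\|^2+\|A_vp\|^2\big).$$

Combining the last two inequalities proves (3). ∎

## Appendix B. Derivation of the bound for the cluster polynomial

Translate and rescale so that $w_0=0$ and $\rho=1$. This replaces $\lambda$ by $\lambda/\rho^r$. Take $\theta\le1/4$, and let $C$ denote constants that depend only on $r$.

On the unit circle we have $(3/4)^r\le|q|\le(5/4)^r$. Theorem 1 and (11) give $|q^2(R-G)|\le\lambda\gamma$ there. Hence $|R-G|/|G|\le\lambda/|q|<1$, and $R$ has the same winding number as $G$, namely $-r$.

For a polynomial $p$ put $\|p\|_q=\max_{|t|=1}|p/q|$ and

$$h_p(w)=\frac1{2\pi i\,g(w)}\oint_{|t|=1}\frac{(R-G)(t)\,q(t)\,p(t)}{t-w}\,dt .$$

This function is analytic for $|w|<1$, and

$$|h_p(w)|\le\frac{\lambda\|p\|_q}{1-|w|}.\tag{B.1}$$

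Let $Tp$ be the polynomial of degree less than $r$ that interpolates $h_p$ at the zeros of $q$, with multiplicities. Hermite's formula reads

$$Tp(w)=\frac1{2\pi i}\oint_{|t|=1/2}\frac{h_p(t)}{q(t)}\,\frac{q(t)-q(w)}{t-w}\,dt .$$

Since $|q|\ge4^{-r}$ on this contour, $\|Tp\|_q\le C\lambda\|p\|_q$.

For any monic $\hat q$ of degree $r$, Cauchy's formula gives

$$g\,(\hat q+h_{\hat q})=\frac1{2\pi i}\oint\frac{R\,q\,\hat q}{t-w}\,dt=\frac{q(w)}{2\pi i}\oint\frac{R\,\hat q}{t-w}\,dt+\frac1{2\pi i}\oint R\,\hat q\,\frac{q(t)-q(w)}{t-w}\,dt ,$$

with all integrals over the unit circle. The last term is a polynomial in $w$ of degree less than $r$. It vanishes identically exactly when (10) holds, because the coefficients of the powers of $w$ in $[q(t)-q(w)]/(t-w)$ span the polynomials in $t$ of degree less than $r$.

As $g$ has no zeros, (10) is thus equivalent to divisibility of $\hat q+h_{\hat q}$ by $q$. With $s=\hat q-q$, this means

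$$(1+T)s=-Tq .$$

Since $\lambda\le\theta^r$, we can choose $\theta_r$ so that $T$ has norm at most $1/2$. The solution $s$ is then unique, and $\|s\|_q\le C\lambda$. Bernstein's inequality gives $|s'|\le C\lambda$ on the unit disc. At a zero $w_1$ of $q$, (B.1) yields

$$|s(w_1)|=|h_{\hat q}(w_1)|\le\frac{\lambda(1+C\lambda)}{1-\theta}\le\lambda(1+C\theta).$$

Integrating $s'$ from $w_1$ to $w$, over a distance of at most $\theta+|w|$, proves (12). ∎
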